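\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lsp}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Cyc}{\mathsf{Cycle}}
\newcommand{\light}{\mathsf{light}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Shortest Cycles of Undirected Graphs in Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a minimum-weight cycle of an undirected graph can be found deterministically in $O(\log n)$ space, even when the weights are written in binary. The girth problem is therefore complete for $\Lsp$, whereas shortest path, shortest odd cycle and directed girth are hard for $\NL$. The best earlier bound we know of for a uniform deterministic algorithm is $O(\log^2 n)$. More generally, all cycles within a factor $\alpha$ of the minimum can be listed in $O(\alpha\log n)$ space, which is optimal. We also find a shortest even cycle in $O(\log n\log\log n)$ space. The algorithms delete edges according to a short seed, so that the desired cycle survives and can be read off with connectivity tests.
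\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{girth} $g$ of an undirected graph $G=(V,E)$ with positive edge weights $w$ is the least weight of a cycle in $G$, and a cycle of that weight is a \emph{shortest cycle}. We ask how much memory is needed to find one. The graph has $n$ vertices and $m$ edges, and its weights are integers of $n^{O(1)}$ bits. All our algorithms are deterministic and uniform.

In terms of time, the problem is closely tied to shortest paths. The classical algorithms compute distances or multiply matrices \cite{IR78}, and weighted girth is equivalent to all-pairs shortest paths under subcubic reductions \cite{VW18}. In an unweighted graph, a shortest \emph{even} cycle (one with an even number of edges) can be found in $O(n^2)$ time \cite{YZ97}.

In terms of space, computing distances gives the bound $O(\log^2 n)$, by repeated squaring as in Savitch's theorem \cite{Sav70}. This route cannot do better without improving that theorem, because distance is $\NL$-complete already in unweighted undirected graphs. The same holds for the shortest cycle through a given edge, the shortest odd cycle and the shortest directed cycle (Appendix~\ref{app:hard}). For the girth itself, the known lower bound is the $\Lsp$-hardness of detecting any cycle \cite{CM87}. To our knowledge, the position of the problem between $\Lsp$ and $\NL$ has been open.

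Recent work suggests a route that avoids distances. Khanna, Putterman and Song \cite{KPS25} showed that, after suitable random deletions in an unweighted graph, a given shortest cycle is the only surviving cycle with probability $m^{-O(1)}$. Chandrasekaran, Chekuri and Zhu \cite{CCZ26} study a weighted deletion process dual to Karger's contraction algorithm; see also \cite{note26}. A machine with small memory cannot store the deleted set, however. The derandomization in \cite{KPS25} is non-uniform. The explicit one of Putterman, Vadhan and Zaripov \cite{PVZ26} isolates cycles of length $O(\log m)$, and they single out longer cycles as a barrier for their method.

\paragraph{Our results.}
We find a shortest cycle of any weighted undirected graph in $O(\log n)$ space (Theorem~\ref{thm:girth}). Hence deciding whether the girth is at most a given number is $\Lsp$-complete, and it is strictly easier than the corresponding question about distances unless $\Lsp=\NL$. Table~\ref{tab} lists the bounds.

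The method extends to solutions that are heavier than the girth by a factor $\alpha$. All cycles, paths and $T$-joins of weight at most $\alpha g$ can be listed in $O(\alpha\log n)$ space, and the dependence on $\alpha$ is optimal (Theorem~\ref{thm:list}). In particular, distances and shortest odd cycles can be computed in logarithmic space whenever the answer is $O(g)$.

A shortest even cycle can be far heavier than the girth. We nevertheless find one in
\[
O(\log n\log\log n)
\]
space (Theorem~\ref{thm:even}). So, unlike its odd counterpart, this problem is not $\NL$-hard unless $\NL\subseteq\mathsf{DSPACE}(\log n\log\log n)$.

\emph{Remark:} We do not know whether the factor $\log\log n$ can be removed. We make no attempt to optimize time. The girth algorithm runs in polynomial time, as every logspace algorithm does, but the exponent is large.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|l|}
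\hline
\textbf{Source} & \textbf{Space} & \textbf{Remark}\\ \hline
Repeated squaring \cite{Sav70} & $O(\log^2 n)$ & weighted, uniform\\ \hline
Implied by \cite{KPS25} & $O(\log n)$ & unweighted, needs polynomial advice\\ \hline
Theorem~\ref{thm:girth} & $O(\log n)$ & weighted, uniform\\ \hline
\end{tabular}
\caption{Deterministic space bounds for the girth of an undirected graph.}
\label{tab}
\end{table}

The first difficulty is that a shortest cycle may have $\Omega(n)$ edges. Its survival is then a rare event involving many variables, which limited independence does not control. We split the deletion into $O(\log n)$ weak rounds, each of which needs only constant independence. The rounds are generated by a walk on an expander, and one extra bit per round lets us discard those that damage the cycle. This adapts the set-isolation technique of Karger and Motwani \cite{KM97}, who combined pairwise independence with expander walks to put minimum cut in $\mathsf{NC}$.

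Even cycles pose a second difficulty. The analysis for the girth uses the fact that there are few light paths, but a chain of light odd cycles contains exponentially many. Severing such a chain takes two deletions on the same cycle. We show that this happens often enough to find all cycles of weight below $\sqrt{\ell\gamma}$ once those of weight below $\ell$ are known, where $\gamma$ estimates the optimum. A hierarchy of $O(\log\log n)$ deletion rates then finds all the light odd cycles. With these in hand, the problem reduces to listing.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and collects known tools. Section~\ref{sec:seed} constructs the deletion sets. Section~\ref{sec:girth} applies them to the girth and to listing, and Section~\ref{sec:even} to even cycles.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and have at least three edges.\footnote{Loops and parallel edges can be removed by replacing every edge with three edges of the same weight in series. This triples the weight of every cycle and preserves its parity.} The edges are numbered $1,\dots,m$. Paths and cycles have no repeated vertices and are identified with their edge sets. We write $w(X)=\sum_{e\in X}w(e)$, and $\sd$ denotes symmetric difference. A forest has infinite girth. Logarithms are to base $2$.

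\subsection{Model of Computation}

A machine has a read-only input tape, a write-only output tape and a work tape. Only the work tape counts as space. Iterated sums, products of two integers and comparisons are computable in logarithmic space. By recomputing bits on demand, a logspace transformation can be applied $k$ times in succession in $O(k\log n)$ space, provided that all intermediate strings have length bounded by one fixed polynomial in $n$.

Our algorithms run through \emph{candidates}, which are edge sets recomputed on demand from short labels. Storing two labels is enough to select the lightest candidate. It is also enough to avoid repetitions: we print a candidate only if no smaller label gives the same set.

\begin{theorem}[Reingold \cite{Rei08}]\label{thm:reingold}
Whether two vertices of an undirected graph are connected can be decided in $O(\log n)$ space.
\end{theorem}

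This gives a spanning forest in the same space: keep an edge if its ends are not connected by edges with smaller numbers. It also lets us read off cycles.

\begin{lemma}\label{lem:read}
There is a logspace procedure $\Cyc(H,e)$ that, given a graph $H$ and an edge $e$ of $H$, returns a cycle of $H$ or nothing. If exactly one cycle of $H$ contains $e$, it returns that cycle.
\end{lemma}
\begin{proof}
Let $e=uv$. If $u$ and $v$ are disconnected in $H-e$, return nothing. Otherwise collect $e$ and all edges $f$ such that $u$ and $v$ are disconnected in $H-e-f$, and return this set if it is a cycle. If $C$ is the only cycle through $e$, then $C-e$ is the only $u$--$v$ path in $H-e$, so the collected set is $C$.
\end{proof}

\subsection{Isolating a Cycle by Random Deletion}

The randomized approach of \cite{KPS25,CCZ26} deletes edges in the hope that a shortest cycle is left intact and all other cycles are broken. There may be exponentially many other cycles, but it suffices to hit polynomially many paths. This idea appears in \cite{PVZ26,Yab26} and is related to the cycle-counting bound of Subramanian \cite{Sub95}. We include the short proof.

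\begin{definition}[Segment]
In a graph of finite girth $g$, a \emph{segment} is a path $v_0v_1\cdots v_k$ of weight at least $g/2$ such that $v_0\cdots v_{k-1}$ has weight less than $g/2$.
\end{definition}

\begin{lemma}\label{lem:segments}
There are at most $2mn$ segments. Every path of weight at least $g/2$ contains a segment, and so does every cycle.
\end{lemma}
\begin{proof}
The union of two distinct paths with the same ends contains a cycle, so at most one of them has weight less than $g/2$. A segment is thus determined by $v_0$ and the oriented edge $v_{k-1}v_k$. In a path of weight at least $g/2$, the shortest prefix of weight at least $g/2$ is a segment. A cycle without its lightest edge is a path of weight at least $2g/3$.
\end{proof}

An \emph{ear} of a cycle $C$ is a path that has two distinct ends on $C$ and has no other vertex, and no edge, in $C$. Its ends divide $C$ into two \emph{arcs}.

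\begin{observation}\label{obs:ear}
If distinct cycles $C$ and $C'$ have at least two common vertices, then $C'$ contains an ear of $C$.
\end{observation}
\begin{proof}
The common vertices divide $C'$ into paths with distinct ends. Some edge of $C'$ is not in $C$, and the path containing it is an ear.
\end{proof}

\subsection{Expander Walks}

For an integer $M\ge 2$, join each $(x,y)\in\Z_M\times\Z_M$ to the eight points
\[
(x\pm 2y,\,y),\quad (x\pm(2y+1),\,y),\quad (x,\,y\pm 2x),\quad (x,\,y\pm(2x+1)).
\]
All nontrivial eigenvalues of the random walk on this multigraph have absolute value at most $\lambda=5\sqrt2/8<9/10$; see \cite{GG81} and \cite[Theorem~8.2]{HLW06}. The hitting property of expander walks then reads as follows.

\begin{theorem}[{\cite{AKS87}; see \cite[Theorem~4.17]{Vad12}}]\label{thm:walk}
Let $\Gamma\subseteq\Z_M\times\Z_M$ have density $\delta$. A random walk $z_1,\dots,z_t$ with a uniform starting point avoids $\Gamma$ with probability at most $(1-(1-\lambda)\delta)^t\le \exp(-\delta t/10)$.
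\end{theorem}

\section{Deleting Edges with a Short Seed}\label{sec:seed}

We want to delete a set of edges that misses an unknown light set $F$ and meets many other unknown sets. Fix a rational \emph{budget} $W>0$ of $n^{O(1)}$ bits, and for $A\subseteq E$ put
\[
\sigma(A)=\min\{1,\,w(A)/W\}.
\]

\begin{definition}[Tests]
A \emph{single test} is a set $A\subseteq E$. A set $D$ \emph{passes} it if $D$ meets $A$, and its \emph{strength} is $\sigma(A)$.

A \emph{double test} is a list $A_1,B_1,\dots,A_k,B_k$ of pairwise disjoint subsets of $E$. A set $D$ passes it if, for some $j$, it meets both $A_j$ and $B_j$. Its strength is $\min\{1,\sum_j\sigma(A_j)\sigma(B_j)\}$.

A test \emph{avoids} $F$ if all its sets are disjoint from $F$.
\end{definition}

\begin{theorem}\label{thm:seed}
Let $\beta\ge1$ and $N\ge2$ be integers bounded by $n^{O(1)}$. There are sets $D(x)\subseteq E$, indexed by seeds $x$ of $O(\log n+\beta\log N)$ bits, with the following properties.
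\begin{enumerate}
\item Given $G$, $W$, $\beta$, $N$ and $x$, membership in $D(x)$ is decidable in $O(\log n)$ space.
\item Let $w(F)\le W$, and consider any collection of at most $N$ tests that avoid $F$ and each have strength at least $1/\beta$. Then some $D(x)$ is disjoint from $F$ and passes all the tests.
\end{enumerate}
\end{theorem}

We first build a weak sampler that handles one test, and then combine several of its samples. Double tests are needed only in Section~\ref{sec:even}.

\subsection{One Round of Sampling}

Let $q$ be the least prime with $q\ge 8m$, so $q\le 16m$. For $z=(a_0,a_1,a_2,a_3)\in\Z_q^4$, let $h_z(e)\in\{0,\dots,q-1\}$ be the residue of $a_0+a_1e+a_2e^2+a_3e^3$ modulo $q$. Define
\[
S(z)=\{e\in E:\ 8W\,h_z(e)<q\,w(e)\}.
\]
For uniform $z$, the events $e\in S(z)$ are $4$-wise independent and have probabilities
\[
p_e=\min\Big\{1,\ \frac1q\Big\lceil \frac{q\,w(e)}{8W}\Big\rceil\Big\}.
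\]
Write $p(X)=\sum_{e\in X}p_e$. For every $X\subseteq E$ we have
\begin{equation}\label{eq:p}
\min\Big\{1,\frac{w(X)}{8W}\Big\}\ \le\ p(X)\ \le\ \frac{w(X)}{8W}+\frac18 .
\end{equation}

\begin{lemma}\label{lem:round}
Let $w(F)\le W$, and fix a test of strength $\tau$ that avoids $F$. With probability at least $\tau/256$, the set $S=S(z)$ is disjoint from $F$ and passes the test.
\end{lemma}
\begin{proof}
By \eqref{eq:p}, $p(F)\le1/4$. For a set $A$, let $A'=A$ if $p(A)<1/8$. Otherwise let $A'$ be an inclusion-minimal subset of $A$ with $p(A')\ge1/8$. In both cases
\begin{equation}\label{eq:trim}
p(A')\ge\sigma(A)/8,\qquad\text{and}\qquad p(A'-e)<1/8\ \text{ for all } e\in A'.
\end{equation}

\paragraph{Single tests.}
The events $S\cap(F\cup A')=\{e\}$, for $e\in A'$, are disjoint, and each implies success. By pairwise independence and a union bound, the event for $e$ has probability at least
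\[
p_e\big(1-p(F)-p(A'-e)\big)\ge p_e/2 .
\]
The total is at least $p(A')/2\ge\tau/16$.

\paragraph{Double tests.}
Let $\mu_j=p(A_j')\,p(B_j')$. By \eqref{eq:trim}, $\sum_j\mu_j\ge\tau/64$. If this sum is less than $1/8$, let $J=\{1,\dots,k\}$. Otherwise let $J$ be an inclusion-minimal set of indices with $\sum_{j\in J}\mu_j\ge1/8$. In both cases $\sum_{j\in J}\mu_j\ge\tau/64$, and $\sum_{i\in J-j}\mu_i<1/8$ for every $j\in J$.

For $j\in J$, $e\in A_j'$ and $f\in B_j'$, consider the event that
\[
S\cap(F\cup A_j'\cup B_j')=\{e,f\}
\]
and that there is no $i\in J-j$ for which $S$ meets both $A_i'$ and $B_i'$. These events are disjoint, and each implies success. By $4$-wise independence and a union bound, the event for $(j,e,f)$ has probability at least
\[
p_ep_f\Big(1-p(F)-p(A_j'-e)-p(B_j'-f)-\sum_{i\in J-j}\mu_i\Big)\ \ge\ \frac38\,p_ep_f .
\]
The total is at least $\frac38\sum_{j\in J}\mu_j\ge\tau/256$.
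\end{proof}

\subsection{Combining the Rounds}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Identify $\Z_q^4$ with $\Z_{q^2}\times\Z_{q^2}$ through the bijection $(a_0,a_1,a_2,a_3)\mapsto(a_0+qa_1,\,a_2+qa_3)$. Let $t=2560\,\beta\lceil\log N\rceil$. A seed $x$ consists of a walk $z_1,\dots,z_t$ on the expander, given by its starting point and $t-1$ edge labels, together with bits $b_1,\dots,b_t$. It has $O(\log m+t)$ bits. Put
\[
D(x)=\bigcup_{i:\ b_i=1}S(z_i).
\]
To decide membership, follow the walk while storing only $i$ and $z_i$. This proves the first property.

For the second, fix $F$ and the tests. Call $z$ \emph{good} for a test if $S(z)$ is disjoint from $F$ and passes it. By Lemma~\ref{lem:round}, the good points for each test have density at least $1/(256\beta)$. By Theorem~\ref{thm:walk}, a random walk misses them with probability at most $\exp(-\log N)<1/N$. So some walk visits a good point for every test.

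Take this walk, and set $b_i=1$ exactly when $S(z_i)\cap F=\emptyset$. Then $D(x)$ is disjoint from $F$. For each test it contains a set that passes, so it passes as well.
\end{proof}

\section{Exact Girth}\label{sec:girth}

We now use the deletion sets to obtain our main result.

\begin{theorem}\label{thm:girth}
Given a weighted undirected graph, one can find a shortest cycle, or report that there is no cycle, in $O(\log n)$ space. Deciding whether the girth is at most a given number is $\Lsp$-complete under $\mathsf{NC}^1$ reductions.
\end{theorem}

Section~\ref{sec:isolate} contains the proof, and Section~\ref{sec:list} extends it to heavier solutions.

\subsection{Isolating a Shortest Cycle}\label{sec:isolate}

\begin{claim}\label{clm:outside}
If $C$ is a shortest cycle, then every other cycle contains a segment that is edge-disjoint from $C$.
\end{claim}
\begin{proof}
Let $C'\ne C$ be a cycle. If it has at most one vertex on $C$, it is edge-disjoint from $C$ and Lemma~\ref{lem:segments} applies. Otherwise it contains an ear $A$ of $C$, by Observation~\ref{obs:ear}. The lighter arc between the ends of $A$ has weight at most $g/2$ and forms a cycle with $A$. Hence $w(A)\ge g/2$, and $A$ contains a segment.
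\end{proof}

\begin{algorithm}[H]
\caption{\textsc{Shortest cycle}}\label{alg:girth}
\begin{algorithmic}[1]
\For{each power of two $W$ with $1\le W\le 2w(E)$}
  \For{each seed $x$ of Theorem~\ref{thm:seed} with budget $W$, $\beta=4$ and $N=2mn$}
    \For{each edge $e\notin D(x)$}
      \State If $\Cyc(G-D(x),e)$ returns a cycle, make it a candidate.
    \EndFor
  \EndFor
\EndFor
\State Output a lightest candidate, or report that there is none.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
A candidate of Algorithm~\ref{alg:girth} is labeled by $(\log W,x,e)$. This takes $O(\log n)$ bits, because $\log W\le n^{O(1)}$. By Theorem~\ref{thm:seed} and Lemma~\ref{lem:read}, the candidate can be recomputed from its label in $O(\log n)$ space. This gives the space bound.

Every candidate is a cycle of $G$, so it remains to show that a shortest cycle $C$ is a candidate. Consider the value of $W$ with $g\le W<2g$. Let $F=C$, and take as single tests all segments that are edge-disjoint from $C$. There are at most $2mn$ of them. Each has weight at least $g/2>W/4$, and hence strength at least $1/4$. By Theorem~\ref{thm:seed}, some $D(x)$ misses $C$ and meets all these segments. By Claim~\ref{clm:outside}, $C$ is the only cycle of $G-D(x)$, so it is returned for every $e\in C$.

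For hardness, an unweighted graph has a cycle exactly when its girth is at most $n$. Deciding whether a graph has a cycle is $\Lsp$-complete under $\mathsf{NC}^1$ reductions \cite{CM87}.
\end{proof}

\subsection{Listing Near-Shortest Cycles}\label{sec:list}

For $T\subseteq V$, a \emph{$T$-join} is an edge set whose odd-degree vertices are exactly those of $T$. Every cycle is an $\emptyset$-join and every $u$--$v$ path is a $\{u,v\}$-join, so cycles and paths can be filtered out of the list below.

\begin{theorem}\label{thm:list}
Given a weighted graph of finite girth $g$, a set $T\subseteq V$ and an integer $\alpha\ge1$, all $T$-joins of weight at most $\alpha g$ can be listed without repetition in $O(\alpha\log n)$ space.
\end{theorem}

If $\alpha>m$, there is room to try all edge sets, so assume $\alpha\le m$. Claim~\ref{clm:outside} fails for heavier cycles, which may have very light ears. We therefore look for a subgraph that contains the solution and is nearly a forest. This is dual to Karger's description of a minimum cut by its few edges in a spanning tree \cite{Kar00}.

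We compute $g$ by Theorem~\ref{thm:girth} and use Theorem~\ref{thm:seed} with $W=\alpha g$, $\beta=4\alpha$ and $N=2mn$. Let $k=4\alpha\lceil\log N\rceil$.

\begin{claim}\label{clm:nearforest}
For every edge set $F$ with $w(F)\le\alpha g$, there is a seed $x$ such that $H=G-D(x)$ contains $F$ and has at most $k$ edges outside any of its spanning forests.
\end{claim}
\begin{proof}
For each segment $P$ of $G$ with $w(P\setminus F)\ge g/4$, take the single test $P\setminus F$. Its strength is at least $1/(4\alpha)$. Let $D(x)$ miss $F$ and pass these tests. Then every segment $P$ of $G$ that lies in $H$ satisfies
\[
w(P\cap F)>g/4\ge w(F)/(4\alpha).
\]
If there is no such segment, then $H$ is a forest by Lemma~\ref{lem:segments}. Otherwise $F\ne\emptyset$. Draw $k$ edges of $F$ independently, with probabilities proportional to their weights. A given segment in $H$ is missed with probability at most $(1-\frac1{4\alpha})^k<1/N$. So some set of at most $k$ edges meets all segments in $H$, and therefore all cycles of $H$. Removing it leaves a forest, and no forest in $H$ has more edges than a spanning forest.
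\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
For each seed $x$, compute a spanning forest $\Phi$ of $H=G-D(x)$. Skip the seed if more than $k$ edges of $H$ lie outside $\Phi$. Otherwise run through all sets $X$ of such edges, each described by $k$ bits.

At most one $T$-join $F$ of $H$ has $F\setminus\Phi=X$, and it can be recovered in logarithmic space. Indeed, let $f\in\Phi$, and let $U$ be the component of $\Phi-f$ containing a fixed end of $f$. The number of edges of $F$ leaving $U$ has the parity of $|T\cap U|$, and $f$ is the only edge of $\Phi$ leaving $U$. Hence $X$ determines whether $f\in F$.

We form the set given by this rule, and print it if it is a $T$-join of weight at most $\alpha g$ that no smaller label $(x,X)$ produces. By Claim~\ref{clm:nearforest}, every such $T$-join is printed. A label has $O(\alpha\log n)$ bits.
\end{proof}

The bound is optimal for $\alpha$ between a large constant and $n/6$. The unweighted complete graph has girth $3$ and at least $(n/2)^{3\alpha}/n$ cycles with $3\alpha$ edges. A halting machine with $s$ bits of space prints at most $n^{O(1)}2^{O(s)}$ symbols, so $s=\Omega(\alpha\log n)$.

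\section{Shortest Even Cycle}\label{sec:even}

Our last result concerns an optimum that is not bounded in terms of the girth.

\begin{theorem}\label{thm:even}
Given a weighted undirected graph, one can find a minimum-weight even cycle, or report that there is none, in $O(\log n\log\log n)$ space.
\end{theorem}

First replace $w(e)$ by $2^{m+1}w(e)+2^e$. Distinct edge sets now have distinct weights, and an optimum for the new weights is optimal for the old ones. Suppose that an even cycle exists. Let $C$ be the lightest one and let $g^*=w(C)$. The algorithm tries all powers of two $\gamma$ between $1$ and $w(E)$. Until the final proof, we consider the one with
\[
g^*/2<\gamma\le g^* .
\]

A \emph{theta} is a union of three internally disjoint paths between two distinct vertices. Two of the paths have the same parity, so every theta contains an even cycle and has weight at least $g^*$. A cycle and one of its ears form a theta. By Observation~\ref{obs:ear}, $G$ and all its subgraphs therefore have the following property.

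\begin{definition}[Separated graph]
A graph is \emph{$\gamma$-separated} if any two distinct cycles whose weights sum to less than $\gamma$ have at most one common vertex.
\end{definition}

Call a cycle \emph{small} if its weight is less than $\gamma/256$, and let $\cK$ be the set of small cycles of $G$. They are pairwise edge-disjoint. We compute $\cK$ in Section~\ref{sec:small} and recover $C$ from it in Section~\ref{sec:recover}.

\subsection{Finding the Small Cycles}\label{sec:small}

Theorem~\ref{thm:list} reaches only a constant factor beyond the girth in logarithmic space. In a separated graph we can go much further.

\begin{lemma}\label{lem:sqrt}
Let $H$ be a $\gamma$-separated graph of girth at least $\ell$, and let $0<W\le\gamma/256$ satisfy $W^2=\ell\gamma$. Given $H$ and $W$, all cycles of $H$ of weight less than $W$ can be listed in $O(\log n)$ space.
\end{lemma}
\begin{proof}
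Discard all edges of weight at least $W$. The hypotheses still hold, and we keep the name $H$. Run through the seeds of Theorem~\ref{thm:seed} with budget $W$, $\beta=128$ and $N=n$. List, without repetition, every cycle of weight less than $W$ returned by some call $\Cyc(H-D(x),e)$. This takes $O(\log n)$ space. We show that each cycle $K$ with $w(K)<W$ is listed.

\paragraph{A ball around $K$.}
Fix a vertex $s$ of $K$, put $r=\gamma/16$, and let
\[
U=\{v:\ \dist_H(s,v)\le r+W\}.
\]
The induced graph $H[U]$ contains $K$ and is spanned by a shortest-path tree rooted at $s$. Each fundamental cycle of this tree has weight less than $2(r+W)+W<\gamma/2$. As $H$ is $\gamma$-separated, the fundamental cycles are pairwise edge-disjoint.

Every cycle of $H[U]$ is a symmetric difference of fundamental cycles. It is thus a disjoint union of them, and so equals one of them. Hence all cycles of $H[U]$ are pairwise edge-disjoint, and every block of $H[U]$ is a bridge or a cycle.

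\paragraph{One test for each exit.}
Call $v\in U$ an \emph{exit} if $\dist_H(s,v)>r$. Fix an exit $v$, and let $P$ be the tree path from $s$ to $v$. Let $A$ be the set of bridges of $H[U]$ on $P$. Let $Z_1,\dots,Z_k$ be the cycles of $H[U]$, other than $K$, that share an edge with $P$. Put
\[
A_j=Z_j\cap P,\qquad B_j=Z_j\setminus P .
\]
All these sets are pairwise disjoint, and they are disjoint from $K$.

All $s$--$v$ paths in $H[U]$ traverse the same blocks, and they enter and leave each block at the same vertices. So each such path contains $A$, and for every $j$ it contains $A_j$ or $B_j$. Consequently, a set that passes the single test $A$, or the double test $A_1,B_1,\dots,A_k,B_k$, separates $s$ from $v$ in $H[U]$.

One of these two tests has strength at least $1/128$. To see this, note that $w(P\setminus K)>r-W\ge r/2$. If $w(A)\ge r/4$, then $w(A)\ge W$ and the single test has strength $1$. Otherwise $\sum_jw(A_j)\ge r/4$. Since $P$ is a shortest path, $w(A_j)\le w(B_j)$, and hence $w(B_j)\ge\ell/2$. If some $w(A_j)\ge W$, the double test has strength $1$. If not, then using $\ell=W^2/\gamma\le W$ we get
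\[
\sum_j\sigma(A_j)\sigma(B_j)\ \ge\ \frac{r}{4W}\cdot\frac{\ell}{2W}\ =\ \frac{\gamma\ell}{128\,W^2}\ =\ \frac1{128}.
\]

\paragraph{Isolating $K$.}
Apply Theorem~\ref{thm:seed} with $F=K$ and one such test for each exit. Some $D(x)$ misses $K$ and separates $s$ from every exit in $H[U]$.

Suppose that a path from $s$ in $H-D(x)$ reaches a vertex $v$ with $\dist_H(s,v)>r$, and take the first such vertex. All edges have weight less than $W$, so $v$ is an exit and the path up to $v$ lies in $H[U]$. This is a contradiction. Hence the component of $s$ in $H-D(x)$ lies in $H[U]$. An edge $e$ of $K$ is therefore on no other cycle of $H-D(x)$, and $\Cyc(H-D(x),e)$ returns $K$.
\end{proof}

\begin{lemma}\label{lem:small}
Given $G$ and $\gamma$, the set $\cK$ can be computed in $O(\log n\log\log n)$ space.
\end{lemma}
\begin{proof}
Let $\ell_i=\gamma/2^{2^i}$, and let $\cK_i$ be the set of cycles of $G$ of weight less than $\ell_i$. Then $\cK_3=\cK$ and $\ell_{i-1}^2=\ell_i\gamma$. Let $I=O(\log\log n)$ be the least integer with $I\ge3$ and $2^{2^I}\ge2n$. We compute $\cK_I,\cK_{I-1},\dots,\cK_3$ in turn.

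Consider the subgraph formed by the edges of weight less than $\ell_I$. Its cycles have weight less than $n\ell_I\le\gamma/2$, so they are pairwise edge-disjoint, and Lemma~\ref{lem:read} finds them all. Those of weight less than $\ell_I$ form $\cK_I$.

Given $\cK_i$ with $i>3$, obtain $H$ from $G$ by deleting the lowest-numbered edge of each cycle in $\cK_i$. Then $H$ has girth at least $\ell_i$. Small cycles are edge-disjoint, so the cycles of $H$ of weight less than $\ell_{i-1}$ are exactly those in $\cK_{i-1}\setminus\cK_i$. Lemma~\ref{lem:sqrt} lists them, with $\ell=\ell_i$ and $W=\ell_{i-1}$.

Each step is a logspace transformation. The string it passes on consists of $G$, $\gamma$, $i$ and a list of edge-disjoint cycles, so its length is bounded by a fixed polynomial. The composition takes $O(I\log n)$ space.
\end{proof}

\subsection{Recovering the Even Cycle}\label{sec:recover}

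The cycle $C$ may share edges with many small cycles. We first find it up to symmetric differences with small cycles, and then decide which part of each small cycle it uses.

\subsubsection{Opening the small cycles}

We use Karp's observation that removing a random edge from a cycle at most doubles lengths in expectation; see \cite{AKPW95}. For each $K\in\cK$, partition $[0,1)$ into half-open intervals of lengths $w(e)/w(K)$, one for each $e\in K$, in the order of the edge numbers. For $\theta\in[0,1)$, let $e_K(\theta)$ be the edge whose interval contains $\theta$, and put
\[
G_\theta=G-\{e_K(\theta):K\in\cK\}.
\]
This graph has girth at least $\gamma/256$. Let $\Theta$ consist of $0$ and the left ends of all the intervals. Every $G_\theta$ is obtained from some $\theta\in\Theta$. The nonzero members of $\Theta$ can be named by edges, and given $\cK$ the graphs $G_\theta$ are computable in logarithmic space.

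\begin{claim}\label{clm:open}
For some $\theta\in\Theta$, the graph $G_\theta$ contains a nonempty $\emptyset$-join $X$ such that $w(X)<4\gamma$ and $X\sd C$ is a union of small cycles.
\end{claim}
\begin{proof}
Let $X_\theta$ be the symmetric difference of $C$ with all $K\in\cK$ for which $e_K(\theta)\in C$. It is an $\emptyset$-join, and it contains no deleted edge because small cycles are edge-disjoint. It is nonempty, since otherwise $C$ would contain a small cycle and so be small. For uniform $\theta\in[0,1)$,
\[
\mathbb{E}\,w(X_\theta)\ \le\ w(C)+\sum_{K\in\cK}\frac{w(K\cap C)}{w(K)}\,w(K)\ \le\ 2g^*\ <\ 4\gamma .
\]
Some $\theta$ achieves this bound, and we may take it in $\Theta$ because $X_\theta$ depends only on the deleted edges.
\end{proof}

In particular, this $G_\theta$ has a cycle, and $X$ is listed by Theorem~\ref{thm:list} on $G_\theta$ with $T=\emptyset$ and $\alpha=1024$.

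\subsubsection{Choosing a side of each small cycle}

Call $K\in\cK$ \emph{exceptional} if $w(K\cap C)>w(K\setminus C)$. Such a detour can be useful for fixing the parity of $C$, but only once.

\begin{claim}\label{clm:exceptional}
At most one small cycle is exceptional.
\end{claim}
\begin{proof}
Call an ear of $C$ a \emph{shortcut} if it is lighter than both arcs between its ends. A shortcut together with either arc is a cycle lighter than $C$, and is therefore odd. So a shortcut differs in parity from both of its arcs.

Every exceptional $K$ contains a shortcut. Indeed, $K\ne C$ shares an edge with $C$, so it contains an ear $A$. Suppose that an arc $Q$ between the ends of $A$ has $w(Q)\le w(A)$. The cycles $A\cup Q$ and $K$ share an edge, and their weights sum to at most $3w(K)<\gamma$, so they are equal. Then $w(K\cap C)=w(Q)\le w(A)=w(K\setminus C)$, a contradiction.

Now suppose that two distinct small cycles are exceptional, with shortcuts $A$ and $A'$. These paths have at most one common vertex, and $w(A)+w(A')<g^*/128$. There are three cases.
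\begin{enumerate}
\item \emph{The shortcuts share a vertex $u$ outside $C$.} Then $A\cup A'$ consists of four paths from $u$ to four distinct vertices of $C$, meeting only in $u$. These vertices divide $C$ into four arcs, and some two consecutive arcs have total weight at most $g^*/2$. These two arcs and the three paths from $u$ to their ends form a theta of weight less than $g^*$.

\item \emph{The shortcuts are vertex-disjoint and their ends alternate on $C$.} Then $C\cup A\cup A'$ is a subdivision of the complete graph on four vertices. Removing the heaviest of the four arcs of $C$ leaves a theta of weight less than $3g^*/4+g^*/128<g^*$.

\item \emph{Otherwise,} the shortcuts are internally disjoint, and both ends of $A'$ lie on one closed arc between the ends of $A$. So there are edge-disjoint arcs $Q$ and $Q'$ joining the ends of $A$ and of $A'$, respectively. Replacing $Q$ by $A$ and $Q'$ by $A'$ gives a cycle lighter than $C$. Each replacement changes the parity, so this cycle is even.
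\end{enumerate}
Each case contradicts the choice of $C$.
\end{proof}

For an edge set $X$, let $\light(X)$ be the symmetric difference of $X$ with all $K\in\cK$ such that $w(K\cap X)>w(K\setminus X)$. Inside each small cycle $K$, the set $\light(X)$ is the lighter of $K\cap X$ and $K\setminus X$; there are no ties. Replacing $X$ by $X\sd K$ swaps these two parts and changes nothing else. Hence $\light(X\sd K)=\light(X)$ for every $K\in\cK$.

\begin{algorithm}[H]
\caption{\textsc{Shortest even cycle}}\label{alg:even}
\begin{algorithmic}[1]
\For{each power of two $\gamma$ with $1\le\gamma\le w(E)$}
  \State Compute $\cK$ by the procedure of Lemma~\ref{lem:small}.
  \For{each $\theta\in\Theta$ such that $G_\theta$ has a cycle}
    \For{each $\emptyset$-join $X$ of $G_\theta$ listed by Theorem~\ref{thm:list} with $\alpha=1024$}
      \State Make $\light(X)$ and all sets $\light(X)\sd K$, $K\in\cK$, candidates.
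    \EndFor
  \EndFor
\EndFor
\State Output the lightest candidate that is an even cycle of $G$, or report that there is none.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
We run Algorithm~\ref{alg:even}. For a wrong value of $\gamma$, the procedure of Lemma~\ref{lem:small} has no guarantee. We therefore check after each of its steps that the current list consists of pairwise edge-disjoint cycles, and abandon $\gamma$ if it does not. Its space bound then holds for every $\gamma$. The rest of the algorithm is a loop with an $O(\log n)$-bit counter and a constant number of further logspace transformations. The total space is $O(\log n\log\log n)$.

Only an even cycle can be output, so it suffices to show that $C$ is a candidate when it exists. Take the correct $\gamma$, and take $\theta$ and $X$ from Claim~\ref{clm:open}. The set $X$ is listed, and $\light(X)=\light(C)$. By Claim~\ref{clm:exceptional}, $C$ equals $\light(C)$ or $\light(C)\sd K$ for a single $K\in\cK$. In both cases it is a candidate.
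\end{proof}

\appendix

\section{Hardness of the Related Problems}\label{app:hard}

We recall the folklore reduction behind the $\NL$-hardness statements in the introduction. Let $s$ and $t$ be vertices of a directed graph with vertex set $V$, where $|V|=n$. Form an unweighted undirected graph on $V\times\{0,\dots,2n\}$ by joining $(u,i)$ to $(v,i+1)$ whenever $u=v$ or $u\to v$ is an edge. Let $a=(s,0)$ and $b=(t,2n)$.

This graph is bipartite, and every $a$--$b$ path has even length at least $2n$. A path of length exactly $2n$ advances one layer at each step, so one exists if and only if $t$ is reachable from $s$. Hence undirected distance is $\NL$-hard.

Now add the edge $ab$. The odd cycles are exactly the cycles through $ab$, and one of length $2n+1$ exists if and only if $t$ is reachable from $s$. This covers the shortest odd cycle and the shortest cycle through a given edge. For directed girth, orient the new edge from $b$ to $a$ and every other edge toward the higher layer.

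\end{document}
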